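# Self-shrinkers with constant scalar curvature

Claude

*Autonomous unpublished manuscript*

**Abstract.** We classify, in every dimension, the self-shrinking hypersurfaces with polynomial volume growth and constant scalar curvature $R$. The missing case was $R<0$. We exclude it by proving that every self-shrinker with polynomial volume growth has $\sup R\ge0$. In the same class, we reduce the conjecture on self-shrinkers with constant $|A|^2$ to the closed case and raise the known gap from $8/5$ to $19/10$.

## 1. Introduction

Let $x:M^n\to\mathbb R^{n+1}$, $n\ge2$, be a smooth connected immersed hypersurface without boundary. Let $\nu$ be a local unit normal and $A=d\nu=(h_{ij})$ the shape operator, with eigenvalues $\lambda_i$. Put $H=\operatorname{tr}A$ and $S=|A|^2$. The scalar curvature is
$$R=H^2-S=\sum_{i\ne j}\lambda_i\lambda_j .$$
We call $M$ a *self-shrinker* if
$$H=\langle x,\nu\rangle. \tag{1}$$
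A complete self-shrinker has polynomial volume growth if and only if it is properly immersed [DX1, CZ]. We then call it *proper*. Smooth self-shrinkers that arise as singularity models of compact mean curvature flows are proper. The *generalized cylinders* are $\mathbb S^k(\sqrt k)\times\mathbb R^{n-k}$, $0\le k\le n$, where $k=0$ means a hyperplane through the origin.

Chern's problem on minimal hypersurfaces of spheres has two counterparts for self-shrinkers: classify those with $R$ constant, and those with $S$ constant. See [CLW2] for a discussion.

### Constant scalar curvature

Guo [G] solved the closed case. For complete self-shrinkers, Luo, Sun and Yin [LSY] solved the case $R=0$, and Cheng, Li and Wei [CLW1, CLW2] solved the case $R>0$.

For $n=2$, Hilbert's theorem excludes $R<0$. That theorem does not extend to higher dimensions, since $\mathbb R^4$ contains a complete hypersurface of constant negative scalar curvature [O]. To my knowledge the case $R<0$ was open for every $n\ge3$, even for properly embedded self-shrinkers.

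**Theorem A.** *Let $M^n$ be a proper self-shrinker with constant scalar curvature. Up to an orthogonal transformation, its image is one of the following:*

- *$\mathbb S^k(\sqrt k)\times\mathbb R^{n-k}$ with $2\le k\le n$, and then $R=k-1$;*
- *$\Gamma\times\mathbb R^{n-1}$ with $\Gamma$ a self-shrinking plane curve (possibly a line), and then $R=0$.*

*The same conclusion holds for every complete self-shrinker with constant scalar curvature whose image misses balls of arbitrarily large radius.*

The new case follows from an Efimov-type theorem that does not require $R$ to be constant.

**Theorem B.** *Let $M^n$ be a complete self-shrinker.*

1. *Suppose that $M$ is proper or that $R$ is bounded below. If $x(M)$ misses an open ball of radius $\ell$, then*
$$\sup_M R\ge-\frac{n(n-1)}{\ell^2}.$$
2. *If $M$ is proper, then $\sup_M R\ge0$.*

Part 2 assumes neither embeddedness nor a curvature bound. It is sharp, as $\mathbb S^1\times\mathbb R^{n-1}$ shows.

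### Constant $S$

It is conjectured that a complete self-shrinker with constant $S$ is a generalized cylinder. This is known for $n=2$ [DX2, CO] and, by recent preprints, for $n=3$ [FY, GZ]. In all dimensions, Cheng and Wei [CW] proved it for proper self-shrinkers with $S\le10/7$. The best range I know of is $S\le8/5$, due to Cheng, Li and Wei [CLW3], who do not need properness.

**Theorem C.** *Let $M^n$ be a proper self-shrinker with constant $S$ whose image is not a generalized cylinder.*

1. *If $M$ is noncompact, there is a closed self-shrinking hypersurface of some dimension $k$, $2\le k<n$, with the same constant $S$.*
2. *We have $S>19/10$. If $n\le34$, then $S>2$.*

Part 1 reduces the conjecture for proper self-shrinkers to the closed case. Combined with the results for $n\le3$, it proves the conjecture for noncompact proper self-shrinkers in $\mathbb R^5$.

Theorem C does not settle the constant-$S$ conjecture. For constant $R$, the only complete case left open is a non-proper immersion with $R=-c<0$ that meets every ball of radius greater than $\sqrt{n(n-1)/c}$.

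### Method

The starting point is an idea of Li and Wang [LW, Propositions 4.2 and 5.2]. They treat compact Lagrangian self-shrinkers in $\mathbb C^2$ with constant $|A|^2$ or constant Gauss curvature by working at an extremum of $|x|^2$. At that point the self-shrinker equation expresses the mean curvature through the distance, and a constant curvature quantity can be read off.

On a noncompact hypersurface there is no farthest point, so we move the centre. For Theorem B we take points nearest to a centre travelling along a ray. Equation (1) then expresses $H$ through the growth rate of the distance. For Theorem C we translate to infinity until a farthest point appears, in the manner of dimension reduction for mean curvature flow [W]. Guan and Zhao [GZ] also use a farthest point, with algebra specific to $n=3$.

## 2. Empty balls: proof of Theorem B(1)

Let $K$ be the closure of $x(M)$.

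**Lemma 1.** *Suppose that $M$ is complete, and that $M$ is proper or $R$ is bounded below. Through each $\bar x\in K$ there passes a smooth self-shrinking $n$-disc $\Sigma\subset K$ whose scalar curvature is at most $\sup_MR$.*

*Proof.* If $M$ is proper, then $K=x(M)$ and we take a piece of $M$.

If $R\ge-C$, then (1) gives $|A|^2\le|x|^2+C$. Choose $p_j$ with $x(p_j)\to\bar x$. Then $|A|$ is uniformly bounded on the intrinsic unit balls about the $p_j$. By completeness, each $p_j$ has a neighbourhood that is a graph over a tangent disc of fixed radius, with uniform $C^2$ bounds. Schauder estimates for (1) bound all higher derivatives on smaller discs. A subsequence converges smoothly to the required disc. ∎

Suppose $\operatorname{dist}(z,K)\ge\ell$, and fix $\varepsilon>0$. Put $d(s)=\operatorname{dist}(sz,K)$. This function is continuous and grows at most linearly. Hence $s^{-1-\varepsilon}d(s)$ attains its maximum over $[1,\infty)$ at some $s_0$. With $D=d(s_0)$ we have
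$$D\ge\ell,\qquad d(s)\le D\,(s/s_0)^{1+\varepsilon}\quad\text{for }s\ge s_0. \tag{2}$$

For $s>s_0$, let $x_s\in K$ be a point nearest to $sz$, and put
$$\nu_s=\frac{s_0z-x_s}{|s_0z-x_s|}.$$
Since $|s_0z-x_s|\ge D$,
$$d(s)\ge\langle sz-x_s,\nu_s\rangle\ge D+(s-s_0)\langle z,\nu_s\rangle. \tag{3}$$
Along a sequence $s\downarrow s_0$, the points $x_s$ converge to a point $\bar x\in K$ nearest to $s_0z$. The vectors $\nu_s$ converge to $\nu=(s_0z-\bar x)/D$. Comparing (2) with (3), dividing by $s-s_0$ and passing to the limit gives
$$s_0\langle z,\nu\rangle\le(1+\varepsilon)D. \tag{4}$$

Let $\Sigma$ be the disc through $\bar x$ given by Lemma 1. On $\Sigma$, the function $\frac12|x-s_0z|^2$ has a minimum at $\bar x$. So $\nu$ is normal to $\Sigma$ there, and we use it to orient $\Sigma$. The Hessian of this function at $\bar x$ is $I+DA$. Therefore
$$\lambda_i+\frac1D\ge0\qquad\text{for all }i.$$
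By (1) and (4),
$$H=\langle s_0z-D\nu,\nu\rangle\le\varepsilon D.$$
It follows that, at $\bar x$,
$$
\begin{aligned}
0&\le\sum_{i\ne j}\Big(\lambda_i+\frac1D\Big)\Big(\lambda_j+\frac1D\Big)
=R_\Sigma+\frac{2(n-1)H}{D}+\frac{n(n-1)}{D^2}\\
&\le\sup_MR+2(n-1)\varepsilon+\frac{n(n-1)}{\ell^2}.
\end{aligned}
$$
Letting $\varepsilon\to0$ proves Theorem B(1). ∎

## 3. Proper self-shrinkers miss large balls

Let $M$ be proper. For $z\in\mathbb R^{n+1}$ and $\rho>0$, put
$$\phi_{z,\rho}=(2\pi\rho)^{-n/2}e^{-|x-z|^2/(2\rho)},\qquad \Phi(z,\rho)=\int_M\phi_{z,\rho}.$$
By polynomial volume growth, $\Phi$ is finite and smooth. The next lemma is Huisken's monotonicity formula [H] in the form used by Colding and Minicozzi [CM, §7]. We include its short proof.

**Lemma 2.** *Let $y\in\mathbb R^{n+1}$ and $a\in\mathbb R$. Put $\rho=1+as^2$ and $V=(y+asx)/\rho$. As long as $\rho>0$,*
$$\frac{d}{ds}\Phi(sy,1+as^2)=-s\int_M\langle V,\nu\rangle^2\,\phi_{sy,\rho}. \tag{5}$$

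*Proof.* Write $\phi=\phi_{sy,\rho}$ and $W=(x-sy)/\rho$. Then $V=y+asW$ and $W-x=-sV$. Direct differentiation gives
$$\partial_s\phi=\Big(-\frac{nas}{\rho}+\langle W,V\rangle\Big)\phi,$$
$$\operatorname{div}_M(\phi V^T)=\Big(\frac{nas}{\rho}-H\langle V,\nu\rangle-\langle W^T,V\rangle\Big)\phi.$$
By (1), the sum of these expressions is
$$\langle W-x,\nu\rangle\langle V,\nu\rangle\phi=-s\langle V,\nu\rangle^2\phi.$$
Integrate over $M$. The divergence integrates to zero by properness, polynomial volume growth and the bound $|H|\le|x|$. ∎

**Lemma 3.** *The image of a proper self-shrinker misses balls of arbitrarily large radius.*

*Proof.* Let $y\in x(M)$. As $s\uparrow1$, we have $|sy-y|=o(\sqrt{1-s^2})$. Rescale a sheet of $M$ through $y$ about the point $sy$ by the factor $(1-s^2)^{-1/2}$. It converges to a hyperplane through the origin, so
$$\liminf_{s\uparrow1}\Phi(sy,1-s^2)\ge1.$$
Lemma 2 with $a=-1$ now gives
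$$\Phi(sy,1-s^2)\ge1\qquad\text{for }y\in x(M),\ 0\le s<1. \tag{6}$$

Suppose that every point of $\mathbb R^{n+1}$ lies within a fixed distance $L$ of $x(M)$. Given $z$, choose $y_j\in x(M)$ with $|y_j-jz|\le L$. Apply (6) with $y=y_j$ and $s=1/j$, and let $j\to\infty$. This gives $\Phi(z,1)\ge1$ for every $z\in\mathbb R^{n+1}$.

For $\rho>1$, let $\gamma$ be the centred Gaussian probability measure on $\mathbb R^{n+1}$ with covariance $(\rho-1)I$. Then
$$\int e^{-|x-z|^2/2}\,d\gamma(z)=\rho^{-(n+1)/2}e^{-|x|^2/(2\rho)}.$$
Hence
$$1\le\int\Phi(z,1)\,d\gamma(z)=\rho^{-1/2}\Phi(0,\rho)\le\rho^{-1/2}\Phi(0,1).$$
The last step is Lemma 2 with $y=0$ and $a=1$. For large $\rho$ this is a contradiction. ∎

Theorem B(2) follows from Lemma 3 and Theorem B(1).

## 4. Proof of Theorem A

Under either hypothesis of Theorem A, Theorem B gives $R\ge0$. The remaining cases are known.

**Case $R>0$.** By [CLW2, Theorem 1.1], a complete self-shrinker with positive constant scalar curvature has image $\mathbb S^k(\sqrt k)\times\mathbb R^{n-k}$ with $2\le k\le n$. For proper $M$ this also follows from the classification of mean convex self-shrinkers [CM, §10], because $H^2\ge R>0$.

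**Case $R=0$.** This case is due to [LSY], and we give a short argument for completeness. Put $\mathcal L=\Delta-\nabla_{x^T}$. The standard identities [CM] are
$$\mathcal LA=(1-S)A,\qquad \mathcal LH=(1-S)H. \tag{7}$$
They give
$$\tfrac12\mathcal LR=|\nabla H|^2-|\nabla A|^2+(1-S)R,$$
so $|\nabla A|=|\nabla H|$.

Consider the open set where $\operatorname{rank}A\ge2$. There $|H|=|A|>0$, so $|\nabla A|=|\nabla|A||$. Equality in the Cauchy–Schwarz inequality gives $h_{ijk}=\alpha_kh_{ij}$ for some one-form $\alpha$. Work in a principal frame. Given $k$, choose $i\ne k$ with $\lambda_i\ne0$. The Codazzi equation gives
$$\alpha_k\lambda_i=h_{iik}=h_{iki}=\alpha_ih_{ik}=0.$$
Thus $\nabla A=0$ on this set. The Ricci identity then gives $\lambda_i\lambda_j(\lambda_i-\lambda_j)=0$. So the nonzero principal curvatures are equal, which forces $R>0$. The set is therefore empty, and $M$ is flat.

A complete flat hypersurface is a cylinder over a plane curve [HN]. By (1), that curve is a self-shrinker. ∎

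## 5. Constant $S$: reduction to the closed case

Let $S$ be constant. By (7),
$$N:=|\nabla A|^2=S(S-1). \tag{8}$$
A proper self-shrinker with $S\le1$ is a generalized cylinder [CL]. So in Theorem C we have $S>1$.

*Proof of Theorem C(1).* We show that a noncompact proper self-shrinker with constant $S>1$ produces a proper one of one dimension less, with the same $S$.

*Step 1: a ray that stays near $M$.* We have $|H|\le H_0:=\sqrt{nS}$. Since $M$ is proper and noncompact, some point has $|x|>H_0$. Let $x(\tau)$ be the image of the integral curve of $x^T$ starting there. It exists for all $\tau\ge0$, because $|x^T|\le|x|$ and $M$ is proper. By (1),
$$\frac{d}{d\tau}\big(e^{-\tau}x(\tau)\big)=-e^{-\tau}H\nu.$$
So $e^{-\tau}x(\tau)$ converges to a vector $y$, and $|x(\tau)-e^\tau y|\le H_0$. Taking $\tau=0$ shows that $y\ne0$. Moreover,
$$\operatorname{dist}(sy,x(M))\le H_0\qquad\text{for all }s\ge1. \tag{9}$$

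*Step 2: translation along the ray.* Lemma 2 with $a=0$ gives $\Phi(sy,1)\le\Phi(0,1)$ and
$$\int_0^\infty s\int_M\langle y,\nu\rangle^2\phi_{sy,1}\,ds\le\Phi(0,1).$$
Hence there are $s_j\to\infty$ with
$$\int_M\langle s_jy,\nu\rangle^2\phi_{s_jy,1}\to0. \tag{10}$$

Consider the proper immersions $x_j=x-s_jy$. They have three properties.

- They all meet a fixed ball, by (9).
- Their volumes in each fixed ball are uniformly bounded, because $\Phi(s_jy,1)\le\Phi(0,1)$.
- Each $|\nabla^mA|$ is uniformly bounded. This follows from the interior estimates [EH], applied to the mean curvature flow $\sqrt{-2t}\,M$, which has bounded curvature for $-1\le t\le-\frac12$.

By the compactness theorem for proper immersions [B], a sequence with these three properties has a subsequence converging locally smoothly to a nonempty proper immersion. Let $M'$ be a component of the limit. It has $|A|^2=S$.

*Step 3: splitting.* On the immersion $x_j$ we have
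$$H-\langle x_j,\nu\rangle=s_j\langle y,\nu\rangle.$$
So (10) shows that $M'$ satisfies both $H=\langle x,\nu\rangle$ and $\langle y,\nu\rangle=0$. The constant vector $y$ is therefore tangent to the complete hypersurface $M'$. Its flow splits $M'$ as $M''\times\mathbb R$, where $M''=\{\langle x,y\rangle=0\}$. This $M''$ is a proper self-shrinker in $y^\perp\cong\mathbb R^n$ with the same $S$.

Repeat the construction while the self-shrinker is noncompact. Dimension one cannot be reached: a curve of constant curvature has $\nabla A=0$, which contradicts (8) when $S>1$. So the process stops at a closed self-shrinker of dimension at least two. ∎

## 6. Constant $S$: the farthest point

By Theorem C(1), it suffices to prove Theorem C(2) for closed $M$. That case follows from a local statement.

**Proposition 4.** *Let $M^n$ be a self-shrinker, not necessarily complete, with constant $S>1$. Suppose that $|x|$ has a local maximum at $p$. Then $S>19/10$. If $n\le34$, then $S>2$.*

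We write $h_{ijk}=\nabla_kh_{ij}$ and $h_{ijkl}=\nabla_lh_{ijk}$. Both are symmetric in $i,j,k$. We use the following pointwise identity of Peng–Terng type, valid in a principal frame when $S$ is constant ([CW]; see also [GZ, Lemma 2.1]):
$$|\nabla^2A|^2=(S-2)N+\sum_{i,j,k}q_{ijk}h_{ijk}^2, \tag{11}$$
where
$$q_{ijk}=\lambda_i^2+\lambda_j^2+\lambda_k^2-2\lambda_i\lambda_j-2\lambda_j\lambda_k-2\lambda_k\lambda_i.$$

*Proof.* Assume $1<S\le2$, so that $0<N\le2$. All computations are at $p$.

*Step 1: the maximum condition.* We have $x^T=0$ and $x\ne0$. Choose $\nu=x/|x|$, so that $H=|x|>0$. The Hessian of $\frac12|x|^2$ is $I-HA\le0$. We may therefore order the principal curvatures as
$$\lambda_1\ge\dots\ge\lambda_n\ge1/H.$$
Define
$$\mu_i=\lambda_i-\frac1H\ge0,\qquad b_i=\lambda_i\mu_i\ge0,\qquad \kappa_i=\frac{\lambda_i}{H}>0.$$
Then
$$\sum_i\kappa_i=1,\qquad \sum_ib_i=S-1\le1. \tag{12}$$
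Also put
$$T_i=\sum_{j,k}h_{jki}^2,\qquad U_i=\sum_{j,k,l}h_{jkli}^2,$$
so that $\sum_iU_i=|\nabla^2A|^2$.

*Step 2: a lower bound for $U_i$.* We claim that
$$U_i\ge\frac{3b_i^2}{1+2\kappa_i}+\frac{3(T_i-b_i)^2}{S-1+2b_i}. \tag{13}$$
Fix $i$ and put $v_j=h_{jjii}$. Differentiating (1) twice gives
$$\nabla^2H=\nabla_{x^T}A+A-HA^2.$$
Since $x^T=0$, this gives $\sum_jv_j=-Hb_i$. Differentiating the constant $S$ twice gives $\sum_j\lambda_jv_j=-T_i$. So for real $\alpha,\beta$ and $w_j=\alpha/H+\beta\mu_j$,
$$\sum_jw_jv_j=-\alpha b_i-\beta(T_i-b_i).$$
By the Cauchy–Schwarz inequality,
$$w_j^2\le\Big(\frac1H+\mu_j\Big)\Big(\frac{\alpha^2}H+\beta^2\mu_j\Big)=\alpha^2\kappa_j+\beta^2b_j.$$
Symmetry in the first three indices gives $U_i\ge v_i^2+3\sum_{j\ne i}v_j^2$. A second use of Cauchy–Schwarz, together with (12), yields
$$
\begin{aligned}
3\big(\alpha b_i+\beta(T_i-b_i)\big)^2
&\le U_i\Big(\sum_jw_j^2+2w_i^2\Big)\\
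&\le U_i\big(\alpha^2(1+2\kappa_i)+\beta^2(S-1+2b_i)\big).
\end{aligned}
$$
The choice $\alpha=b_i/(1+2\kappa_i)$, $\beta=(T_i-b_i)/(S-1+2b_i)$ proves (13).

*Step 3: an upper bound for $q_{ijk}$.* For $i\le j\le k$ we have $(\lambda_j-\lambda_k)^2\le2\lambda_i(\lambda_j-\lambda_k)$. Hence
$$q_{ijk}=\lambda_i^2-2\lambda_i(\lambda_j+\lambda_k)+(\lambda_j-\lambda_k)^2\le\lambda_i^2-4\lambda_i\lambda_k\le b_i-3\kappa_i.$$
Let $t_i$ be the sum of $h_{jkl}^2$ over all ordered triples with $\min(j,k,l)=i$. Then $\sum_it_i=N$ and $0\le t_i\le3T_i$. Since $q_{ijk}$ is symmetric, (11) gives
$$(2-S)N\le\sum_iE_i,\qquad\text{where } E_i=(b_i-3\kappa_i)t_i-U_i. \tag{14}$$

*Step 4: the terms $E_i$.* We drop the index $i$ and use $1/(1+2\kappa)\ge1-2\kappa$.

If $t\le3b$, then (13) gives $U\ge bt/(1+2\kappa)\ge bt(1-2\kappa)$. Since $b\le1$,
$$E\le-\kappa t. \tag{15}$$

If $t>3b$, put $\delta=t-3b>0$. Then $b<t/3\le2/3$, and so
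$$T-b\ge\frac\delta3,\qquad 3(S-1+2b)\le7,\qquad 6b^2\le\frac43t.$$
Now (13) gives $U\ge3b^2-\frac43\kappa t+\delta^2/7$. Thus
$$E\le P-\frac53\kappa t,\qquad\text{where } P=b\delta-\frac{\delta^2}7=\frac{t\delta}3-\frac{10\delta^2}{21}\le\frac7{120}t^2. \tag{16}$$

In both cases $E_i\le\frac7{120}t_i^2$. Since $\sum_it_i^2\le N^2$, inequality (14) yields
$$2-S\le\frac7{120}S(S-1).$$
If $S\le19/10$, the left side is at least $0.1$, while the right side is at most $\frac7{120}\cdot1.71=0.09975$. Hence $S>19/10$.

*Step 5: the case $n\le34$.* In (16) we also have $P\le\frac74b^2$. If $P>0$, the two bounds on $P$ and $t\le2$ give
$$P^4\le\frac74b^2\Big(\frac{7t^2}{120}\Big)^3\le\frac{7^4}{120^3}\,b^2t^4\le\frac{b^2t^4}{5^4}.$$
Since $\sqrt b\le\lambda=H\kappa$, we get $P\le\frac H5\kappa t$, whatever the sign of $P$.

Moreover $H^2\le nS\le68<(25/3)^2$, so $H/5<5/3$. By (15) and (16), every $E_i$ is nonpositive, and $E_i<0$ whenever $t_i>0$. As $N>0$, we obtain $\sum_iE_i<0$. This contradicts (14) and $S\le2$. ∎

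This completes the proof of Theorem C.
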